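\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{conjecture}[subsection]{Conjecture}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Prog}{Prog}
\newcommand{\wt}{\widetilde}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title{A polynomial Fre{\u\i}man theorem for scalable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a compact symmetric neighbourhood of the identity in a locally compact abelian group, with $\mu(2A)\leq K\mu(A)$. Call $A$ \emph{scalable} if it satisfies two inclusions, between sumsets of bounded length, which say that multiplication by a fixed integer acts on it like a dilation. We prove the strong form of the Polynomial Fre{\u\i}man-Ruzsa Conjecture for such sets: there is an ellipsoidal progression $P$ of rank $O(\log 2K)$ such that $A$ and $P$ are each covered by $(2K)^{O(1)}$ translates of the other. Conversely, every convex coset progression of rank $r$ is within $\exp(O(r))$ translates of a scalable set. The conjecture for arbitrary sets is not settled, but is shown to be equivalent to a statement involving neither lattices nor convexity.
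\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a locally compact abelian group with Haar measure $\mu$. For $A\subset G$ we write $kA$ for the $k$-fold sumset and $k\cdot A$ for the dilate $\{ka:a\in A\}$. Our subject is what can be said when these two sets resemble one another, and an example shows what to expect.

If $Q\subset\R^r$ is a symmetric convex body then $4Q=4\cdot Q$. Take a lattice $\Lambda$ fine enough that $\Lambda+\frac14\cdot Q=\R^r$, and a homomorphism $\psi$ from $\Lambda$ to a discrete group which kills no non-zero point of $20\cdot Q$. The set $A=\psi(\Lambda\cap Q)$ has doubling $\exp(O(r))$, but the lattice is no longer in view: the ambient group may well be cyclic. Two traces of convexity remain. Elements can be divided by $4$ with a small remainder, and an element of moderate size whose fourfold multiple is not large must itself be small.

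Both make sense in any group. For an integer $m\geq4$, we call a compact symmetric neighbourhood $A$ of the identity \emph{$m$-scalable} if
\begin{align}
&3A\subset A+m\cdot A, \tag{D}\label{D}\\
&x\in mA \text{ and } mx\in 4A \quad\Longrightarrow\quad x\in A. \tag{E}\label{E}
\end{align}
The letters stand for \emph{division} and \emph{escape}. The set in the example is $4$-scalable, whatever the value of $r$.

The central problem of the area is to show that all sets of small doubling arise from lattices and convex bodies. A \emph{convex coset progression} of rank $r$ is a set $H+\psi(\Z^r\cap Q)$, where $H$ is a finite subgroup, $\psi$ is a homomorphism and $Q$ is a symmetric convex body.

\begin{conjecture}[Polynomial Fre{\u\i}man-Ruzsa Conjecture]\label{conj.pfr}
Suppose that $G$ is discrete and $A\subset G$ is finite and non-empty with $|2A|\leq K|A|$. Then $A$ is covered by $(2K)^{O(1)}$ translates of a convex coset progression of rank $O(\log 2K)$ and size at most $(2K)^{O(1)}|A|$.
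\end{conjecture}

Manners \cite{Man} showed that ellipsoids serve as well as general convex bodies here, and Lovett and Regev \cite{LR} that boxes do not. Gowers, Green, Manners and Tao \cite{GGMT1,GGMT2} proved the conjecture in groups of bounded exponent, with constants depending on the exponent. In general groups, after the work of Sanders \cite{San12,San13}, Raghavan \cite{Rag} has proved it with $\log 2K$ replaced throughout by $\log 3K\log\log 3K$.

The same logarithm is lost under stronger hypotheses. In \cite{San09} Sanders assumed that $\mu(nA)\leq n^d\mu(A)$ for all $n\geq d\log d$, and placed $A$ inside a low-dimensional ball of a pseudo-metric, of measure $\exp(O(d\log d))\mu(A)$. That argument and Raghavan's both rely on characters which are almost constant on a large set. To produce these they add together a number of elements which is polynomial in the dimension, and the volume pays for it.

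We show that for scalable sets the lattice can be recovered from relations of bounded length, so that the logarithm disappears. The notation $\Prog(X)$ is defined in \S\ref{sec.notation}. When $G$ is discrete and $X$ is a symmetric convex body it is a convex coset progression.

\begin{theorem}\label{thm.main}
Suppose that $A\subset G$ is $m$-scalable. Then there is a frame in $G$, of some rank $r$, and a compact symmetric neighbourhood $\Omega$ of the origin in $\R^r$ with $\Omega+\Omega\subset m\cdot\Omega$, such that
\begin{equation}\label{eqn.sandwich}
\Prog(\Omega)\subset A\subset\Prog(m\cdot\Omega).
\end{equation}
If $\mu(2A)\leq K\mu(A)$ then $r=O_m(\log 2K)$, and there is an ellipsoid $E\subset\R^r$ such that $A$ and $\Prog(E)$ are each covered by $(2K)^{O_m(1)}$ translates of the other.
\end{theorem}

Nothing in \eqref{eqn.sandwich} depends on $K$ or on $r$. The order of the rank is correct, as the cube in $\R^r$ shows. One cannot ask for $\Omega$ to be convex, because the unit ball of $\ell^r_{1/2}$ is $16$-scalable.

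Scalability may look like a special property, but it captures every example that Conjecture \ref{conj.pfr} allows, including those of Lovett and Regev.

\begin{theorem}\label{thm.converse}
Suppose that $G$ is discrete and $P\subset G$ is a convex coset progression of rank $r$. Then there is a discrete abelian group $G'\supset G$ and a $4$-scalable set $A'\subset G'$ such that $P$ is covered by $\exp(O(r))$ translates of $A'$, and $2A'$ is covered by $\exp(O(r))$ translates of $P$.
\end{theorem}

Together the two theorems give an intrinsic description of convex progressions, with only constant factors lost in the exponent.

\begin{corollary}\label{cor.equiv}
Suppose that $G$ is discrete, $A\subset G$ is finite and non-empty, and $d\geq1$. Each of the following implies the other with $d$ replaced by $O(d)$.
\begin{enumerate}
\item $A$ is covered by at most $e^d$ translates of a convex coset progression of rank at most $d$ and size at most $e^d|A|$.
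\item In some discrete abelian group containing $G$, the set $A$ is covered by at most $e^d$ translates of a $4$-scalable set $A'$ with $|2A'|\leq e^d|A|$.
\end{enumerate}
\end{corollary}

To be clear about where this falls short: we do not know how to find a scalable set near an arbitrary set of small doubling, and so Raghavan's general bound is not improved. What is removed is the need to construct a lattice or a convex body.

In the language of pseudo-metrics used in \cite{San09}, the theorem has a consequence whose hypothesis concerns only the shape of a ball. Write $B_\delta$ for the closed ball of radius $\delta$ about the identity.

\begin{corollary}\label{cor.flat}
There is an absolute constant $\epsilon>0$ with the following property. Suppose that $G$ carries a continuous translation invariant pseudo-metric for which $B_1$ is compact. Suppose also that some map $F$ from $B_1$ to the unit ball of a Hilbert space has $F(0)=0$, alters distances by at most $\epsilon$, and has $\epsilon$-dense image. Then $B_{1/128}$ is $8$-scalable, and so satisfies the conclusions of Theorem \ref{thm.main}.
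\end{corollary}

The point is that $\epsilon$ does not depend on the dimension.

The proof of Theorem \ref{thm.main} uses no Fourier analysis. We treat the elements of $A$ as digits in base $m$. Condition \eqref{D} lets us add strings of digits by carrying, and \eqref{E} stops the carries from accumulating. The strings then form a group which agrees with $G$ near the identity but has none of its long relations, and this group is the lattice.

Several ingredients have a history. Escape conditions go back to Gleason and Yamabe, and were brought to approximate groups by Breuillard, Green and Tao \cite{BGT}, whose constants depend on $K$. Our $\Omega$ is a self-affine set of the kind studied by Lagarias and Wang \cite{LW}, and arithmetic with a bounded set of carries is familiar from contracting self-similar groups \cite{Nek}. That a uniform local expansion has global consequences is in the spirit of Gromov's local-to-global principle for hyperbolic spaces \cite{Gro}. The final passage to an ellipsoid follows Manners \cite{Man}.

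Notation is fixed in \S\ref{sec.notation}. Some scalable sets are exhibited in \S\ref{sec.examples}, where Corollary \ref{cor.flat} is proved, and covering lemmas are collected in \S\ref{sec.covering}. The proof of Theorem \ref{thm.main} occupies \S\S\ref{sec.strings}--\ref{sec.proof}. The converse is in \S\ref{sec.converse}, and \S\ref{sec.conjectures} discusses what remains.

\section{Notation}\label{sec.notation}

A \emph{frame} of rank $r=a+b$ in $G$ is a continuous homomorphism
\begin{equation*}
\pi:\Gamma=\R^a\times\Z^b\times H\rightarrow G,
\end{equation*}
where $H$ is a compact abelian group. Given a frame, we write $\phi$ for the projection of $\Gamma$ onto $\R^a\times\Z^b\subset\R^r$, and put
\begin{equation*}
\Prog(X):=\pi(\phi^{-1}(X)) \text{ for } X\subset\R^r.
\end{equation*}
The preimage under $\phi$ of a compact set is compact. If $G$ is discrete then $\pi$ kills $\R^a$ and $\pi(H)$ is finite, so symmetric convex bodies give convex coset progressions of rank at most $r$.

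For $X\subset\R^r$ and real $t$ we write $t\cdot X$ for the dilate. Volume is denoted $\operatorname{vol}$, and ellipsoids are centred at the origin. For $p\in(0,1]$, a \emph{$p$-ball} is a compact symmetric neighbourhood $D$ of the origin such that $sx+ty\in D$ whenever $x,y\in D$ and $s,t\geq0$ have $s^p+t^p\leq1$.

\section{Scalable sets}\label{sec.examples}

Compact open subgroups and symmetric convex bodies are $m$-scalable for every $m\geq4$. The next example combines the two, and is needed for the converse.

\begin{example}[Lattice points]
Let $\Lambda$ be a lattice in a normed space $(\R^r,\|\cdot\|)$ such that every point of $\R^r$ is within $1/4$ of $\Lambda$. Let $H$ be a finite subgroup of a discrete group $G$, and $\psi:\Lambda\to G$ a homomorphism with $\psi(\lambda)\notin H$ whenever $0<\|\lambda\|\leq20$. Then
\begin{equation*}
A:=H+\psi(\{\lambda\in\Lambda:\|\lambda\|\leq1\})
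\end{equation*}
is $4$-scalable.

Indeed, an element of $3A$ lies in $H+\psi(\lambda)$ for some $\lambda$ with $\|\lambda\|\leq3$. Choose $y\in\Lambda$ within $1/4$ of $\lambda/4$. Then $\|y\|\leq1$ and $\|\lambda-4y\|\leq1$, which gives \eqref{D}. For \eqref{E}, suppose that $x\in H+\psi(\lambda)$ and $4x\in H+\psi(\lambda')$ with $\|\lambda\|,\|\lambda'\|\leq4$. Then $\psi(4\lambda-\lambda')\in H$, so $4\lambda=\lambda'$ and $\|\lambda\|\leq1$.
\end{example}

In the second example no lattice is given in advance.

\begin{proof}[Proof of Corollary \ref{cor.flat}]
Write $\|x\|$ for the distance from $x$ to $0$, and $o(1)$ for quantities tending to zero with $\epsilon$, uniformly in everything else.

Let $y\in B_{1/4}$, and choose $x\in B_1$ with $F(x)=2F(y)+o(1)$. Then $\|x\|=2\|y\|+o(1)$ and $\|x-y\|=\|y\|+o(1)$. So $z:=x-y$ lies in $B_1$, at distance $\|x\|/2+o(1)$ from both $0$ and $x$. By the parallelogram law,
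\begin{equation*}
|F(z)-\tfrac12F(x)|^2=\tfrac12|F(z)|^2+\tfrac12|F(z)-F(x)|^2-\tfrac14|F(x)|^2=o(1).
\end{equation*}
Hence $\|x-2y\|=\|z-y\|=o(1)$, and $F(2y)=2F(y)+o(1)$. Three applications give
\begin{equation*}
F(8y)=8F(y)+o(1) \text{ for all } y\in B_{1/16}.
\end{equation*}

Put $\delta=1/128$ and $A=B_\delta$, so that $8A\subset B_{1/16}$. If $x\in8A$ and $8x\in4A$ then $8\|x\|\leq4\delta+o(1)$, and so $x\in A$. If $x\in3A$, choose $y$ with $F(y)=F(x)/8+o(1)$. Then $\|y\|\leq3\delta/8+o(1)$ and $\|x-8y\|=o(1)$, so $x\in A+8\cdot A$.
\end{proof}

\section{Covering lemmas}\label{sec.covering}

Suppose that $X,Y\subset\R^r$ are compact and $Y$ has positive volume. A maximal family of disjoint translates of $Y$ by points of $X$ shows, as in Ruzsa's covering lemma, that
\begin{equation}\label{eqn.ruzsa}
X \text{ is covered by at most } \frac{\operatorname{vol}(X+Y)}{\operatorname{vol}(Y)} \text{ translates of } Y-Y.
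\end{equation}
In particular, if $Q$ is a symmetric convex body then $t\cdot Q$ is covered by at most $(2t+1)^r$ translates of $Q$. Such coverings pass to progressions.

\begin{lemma}\label{lem.transfer}
Suppose that $X$ is covered by $L$ translates of $Y$. Then, in any frame, $\Prog(X)$ is covered by at most $L$ translates of $\Prog(Y-Y)$.
\end{lemma}
\begin{proof}
If $\phi^{-1}(y+Y)$ contains a point $x$, then it is contained in $x+\phi^{-1}(Y-Y)$.
\end{proof}

We quote two results. The first is a Pl\"unnecke-Ruzsa inequality for Haar measure. It follows from \cite[Theorem 4.6]{Tao}, applied to small open thickenings of $A$.

\begin{lemma}\label{lem.plunnecke}
Suppose that $A$ is a compact neighbourhood in a locally compact abelian group, with $\mu(2A)\leq K\mu(A)$. Then $\mu(kA)\leq(2K)^{O(k)}\mu(A)$ for all $k\geq1$.
\end{lemma}

The second is Milman's reverse Brunn-Minkowski inequality, as extended to $p$-balls by Bastero, Bernu\'es and Pe\~na \cite[Theorem 1]{BBP}. We need only the case in which one of the two bodies is Euclidean.

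\begin{theorem}\label{thm.bbp}
For each $p\in(0,1]$ there is a constant $C_p$ such that every $p$-ball $D\subset\R^r$ admits an ellipsoid $E_0$ with $\operatorname{vol}(E_0)=\operatorname{vol}(D)$ and $\operatorname{vol}(D+E_0)\leq C_p^r\operatorname{vol}(D)$.
\end{theorem}

The set $\Omega$ that we construct is not known to be star-shaped. We therefore include the version of the Aoki-Rolewicz argument which brings it within reach of this theorem.

\begin{proposition}\label{prop.ellipsoid}
Suppose that $m\geq4$ is an integer and $\Omega\subset\R^r$ is a compact symmetric neighbourhood of the origin with $\Omega+\Omega\subset m\cdot\Omega$. Then there is an ellipsoid $E$ such that $E$ is covered by $O_m(1)^r$ translates of $m^{-1}\cdot\Omega$, and $m\cdot\Omega$ is covered by $O_m(1)^r$ translates of $\frac12\cdot E$.
\end{proposition}
\begin{proof}
Note that $\Omega\subset m\cdot\Omega$. Consider a finite sum in which each term is assigned to a set $m^j\cdot\Omega$ containing it, with $j\in\Z$, and give that term weight $2^j$. We claim that if the total weight is at most $2^J$ then the sum lies in $m^J\cdot\Omega$.

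Suppose that there are at least two terms, and let $j<J$ be the least exponent. If two terms have exponent $j$, merge them into one of exponent $j+1$. If only one does, then the total weight is an odd multiple of $2^j$, so we may raise that exponent by one without exceeding $2^J$. Repeating this leaves a single term, of exponent at most $J$, and proves the claim.

Define $p$ by $m^p=2$. Let $x\in\Omega$ and $m^{j-1}\leq t<m^j$. Expanding $t$ in base $m$ shows that $tx$ is a limit of sums of total weight at most $m2^j\leq2mt^p$. Let $D$ be the closure of the set of finite sums $\sum t_kx_k$ with $x_k\in\Omega$, $t_k\geq0$ and $\sum t_k^p\leq1$. By the claim, with $c=\lceil\log_2 2m\rceil$,
\begin{equation*}
\Omega\subset D\subset m^c\cdot\Omega.
\end{equation*}
In particular $D$ is a $p$-ball.

Take $E_0$ from Theorem \ref{thm.bbp} and put $E=m^{-c-2}\cdot E_0$. By \eqref{eqn.ruzsa}, $E_0$ is covered by $C_p^r$ translates of $D-D\subset m^{c+1}\cdot\Omega$, which gives the first assertion. Similarly $D$ is covered by $C_p^r$ translates of $2\cdot E_0$. So $m\cdot\Omega$ is covered by $C_p^r$ translates of $2m^{c+3}\cdot E$, which gives the second.
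\end{proof}

\section{Strings of digits}\label{sec.strings}

From here to the end of \S\ref{sec.proof}, the set $A$ is $m$-scalable.

A \emph{string} is a finitely supported sequence $f=(f_j)_{j\geq0}$ in $G$, and strings are added termwise. Write $S_k$ for the set of strings all of whose entries lie in $kA$. We put $\langle a\rangle:=(a,0,0,\dots)$ and $Tf:=(0,f_0,f_1,\dots)$. The \emph{partial values} of $f$ are
\begin{equation*}
v_j(f):=\sum_{i\geq j}m^{i-j}f_i, \text{ so that } v_j(f)=f_j+mv_{j+1}(f).
\end{equation*}
Each $v_j$ is additive in $f$. Call $f$ \emph{null} if $v_0(f)=0$ and $v_j(f)\in A$ for every $j$. The negative of a null string is null.

Thus a null string represents zero for a local reason: it can be cancelled using carries which never leave $A$. A string which represents zero only because it winds around $G$ will not be null. The escape condition makes this distinction stable.

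\begin{lemma}\label{lem.gap}
Suppose that $f\in S_3$ is a sum of at most $m$ null strings. Then $f$ is null.
\end{lemma}
\begin{proof}
We have $v_0(f)=0$, and $v_j(f)\in mA$ for all $j$. If $v_j(f)\in A$ then $mv_{j+1}(f)=v_j(f)-f_j\in4A$, so $v_{j+1}(f)\in A$ by \eqref{E}. The result follows by induction.
\end{proof}

The division condition provides the carries.

\begin{lemma}\label{lem.carry}
Suppose that $f\in S_2$ is supported on $[0,J)$. Then there is some $g\in S_1$, supported on $[0,J]$, such that $g-f$ is null.
\end{lemma}
\begin{proof}
Put $c_0=0$. For $j=0,\dots,J-1$ in turn, use \eqref{D} to write
\begin{equation*}
f_j+c_j=g_j+mc_{j+1} \text{ with } g_j,c_{j+1}\in A.
\end{equation*}
Put $g_J=c_J$, and $g_j=c_j=0$ for $j>J$. Then $g_j-f_j=c_j-mc_{j+1}$ for every $j$, whence $v_j(g-f)=c_j$.
\end{proof}

\section{Unwrapping a scalable set}\label{sec.group}

We now build a group in which $A$ sits exactly as it does in $G$, but in which the escape property holds at every scale.

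\begin{proposition}\label{prop.group}
There is a locally compact abelian group $\Gamma$, a homomorphism $\pi:\Gamma\to G$, and a compact symmetric neighbourhood $\wt A$ of the identity in $\Gamma$ which $\pi$ maps homeomorphically onto $A$. Writing
\begin{equation*}
\wt A_J:=\wt A+m\cdot\wt A+\dots+m^{J-1}\cdot\wt A,
\end{equation*}
we have the following.
\begin{enumerate}
\item\label{it.inj} $\pi$ is injective on $2\wt A$.
\item\label{it.exh} $\Gamma=\bigcup_J\wt A_J$, and $2\wt A_J\subset\wt A_{J+1}$ for all $J\geq1$.
\item\label{it.esc} If $x\in\Gamma$ has $m^Jx\in2\wt A_J$ for some $J\geq1$, then $x\in\wt A$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{The group law.} Declare $f,g\in S_1$ equivalent if $f-g$ is null. This relation is transitive by Lemma \ref{lem.gap}. Let $\Gamma$ be the set of classes $[f]$, and define addition by
\begin{equation}\label{eqn.law}
[f]+[g]=[h] \text{ if and only if } f+g-h \text{ is null}.
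\end{equation}
By Lemma \ref{lem.gap}, the condition on the right is unchanged when any one of $f,g,h$ is replaced by an equivalent string. By the same lemma it determines the class of $h$, and by Lemma \ref{lem.carry} a suitable $h$ exists.

Addition is commutative, has identity $[0]$, and has inverses $-[f]=[-f]$. For associativity, suppose that
\begin{equation*}
[f]+[g]=[u],\quad [u]+[h]=[w],\quad [g]+[h]=[u'],\quad [f]+[u']=[w'].
\end{equation*}
Then
\begin{equation*}
w'-w=(f+g-u)+(u+h-w)-(g+h-u')-(f+u'-w')
\end{equation*}
lies in $S_2$ and is a sum of four null strings. As $m\geq4$, it is null. So $\Gamma$ is an abelian group, and $\pi[f]:=v_0(f)$ is a well-defined homomorphism to $G$.

\emph{The copy of $A$.} Put $\iota(a)=[\langle a\rangle]$ for $a\in A$, and $\wt A=\iota(A)$. Clearly $\pi(\iota(a))=a$. By \eqref{eqn.law}, the sum $\iota(a)+\iota(a')$ depends only on the string $\langle a+a'\rangle$, and this gives (\ref{it.inj}). In particular $\iota(a)+\iota(a')=\iota(a+a')$ whenever $a+a'\in A$.

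It follows that the sets $\iota(U)$, with $U\subset A$ a neighbourhood of the identity, form a base at the identity for a Hausdorff group topology on $\Gamma$. In this topology $\iota$ and $\pi$ are continuous. So $\wt A$ is a compact neighbourhood, mapped homeomorphically onto $A$.

\emph{The shift is multiplication by $m$.} Let $f\in S_1$ and $m[f]=[h]$. Applying \eqref{eqn.law} $m-1$ times shows that $mf-h$ is a sum of $m-1$ null strings. The string $Tf-mf$ is null too, since its partial values are $0,f_0,f_1,\dots$. So $Tf-h\in S_2$ is a sum of $m$ null strings, and Lemma \ref{lem.gap} gives
\begin{equation}\label{eqn.shift}
m[f]=[Tf].
\end{equation}
Classes of strings with disjoint supports add termwise, and hence $[f]=\sum_jm^j\iota(f_j)$. Thus $\wt A_J$ is the set of classes of strings in $S_1$ supported on $[0,J)$. Now (\ref{it.exh}) follows from Lemma \ref{lem.carry}.

\emph{Escape.} Suppose that $x=[f]$ and $m^Jx=[g]+[h]$, with $g$ and $h$ supported on $[0,J)$. By \eqref{eqn.law} and \eqref{eqn.shift}, the string $T^Jf-g-h$ is null. For $j\geq0$ its partial value at $J+j$ is $v_j(f)$, so all the $v_j(f)$ lie in $A$. Putting $a=v_0(f)$, we see that $f-\langle a\rangle$ is null. So $x=\iota(a)$, which proves (\ref{it.esc}).
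\end{proof}

We record two consequences of (\ref{it.exh}). First,
\begin{equation}\label{eqn.residues}
\Gamma=\wt A_J+m^J\cdot\Gamma \text{ for all } J\geq1.
\end{equation}
Secondly, $\wt A_J$ lies in the interior of $\wt A_{J+1}$, so each compact subset of $\Gamma$ is contained in $\wt A_J$ for all large $J$.

\section{Recovering the body}\label{sec.body}

The group $\Gamma$ is generated by the compact neighbourhood $\wt A$. By the structure theorem \cite[Theorem 9.8]{HR}, we may identify it with $\R^a\times\Z^b\times H$ for some compact group $H$. Thus $\pi$ is a frame, of rank $r=a+b$. Put $\Lambda:=\phi(\Gamma)$, and let $\Omega$ be the set of `proper fractions' with digits in $\phi(\wt A)$:
\begin{equation*}
\Omega:=\Big\{\sum_{j\geq1}m^{-j}u_j: u_j\in\phi(\wt A)\text{ for all } j\Big\}\subset\R^r.
\end{equation*}

\begin{proposition}\label{prop.body}
The set $\Omega$ is a compact symmetric neighbourhood of the origin with $\Omega+\Omega\subset m\cdot\Omega$, and
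\begin{equation*}
\phi^{-1}(\Omega)\subset\wt A\subset\phi^{-1}(m\cdot\Omega).
\end{equation*}
\end{proposition}
\begin{proof}
The set $\Omega$ is compact and symmetric. It is the closure of the increasing union of the sets $m^{-J}\cdot\phi(\wt A_J)$, and
\begin{equation}\label{eqn.selfaffine}
m^J\cdot\Omega=\phi(\wt A_J)+\Omega \text{ for all } J\geq1.
\end{equation}
The case $J=1$ gives $\wt A\subset\phi^{-1}(m\cdot\Omega)$. Dividing the inclusion $2\phi(\wt A_J)\subset\phi(\wt A_{J+1})$ by $m^J$ and passing to the limit gives $\Omega+\Omega\subset m\cdot\Omega$.

The set $\Lambda+\Omega$ is closed, and by \eqref{eqn.residues} it contains $m^{-J}\cdot\Lambda$ for every $J$. It is therefore all of $\R^r$. By \eqref{eqn.selfaffine} it is contained in $\bigcup_Jm^J\cdot\Omega$, so $\Omega$ has non-empty interior by Baire's theorem. Since $\Omega-\Omega\subset m\cdot\Omega$, it follows that $\Omega$ is a neighbourhood of the origin.

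Finally, suppose that $\phi(x)\in\Omega$. By \eqref{eqn.selfaffine} we have
\begin{equation*}
m^Jx\in\wt A_J+\phi^{-1}(\Omega) \text{ for all } J\geq1.
\end{equation*}
The set $\phi^{-1}(\Omega)$ is compact, so it lies in $\wt A_J$ when $J$ is large. Then $m^Jx\in2\wt A_J$, and Proposition \ref{prop.group}(\ref{it.esc}) gives $x\in\wt A$.
\end{proof}

\section{The proof of the main theorem}\label{sec.proof}

It remains to bound the rank and assemble the pieces.

\begin{proof}[Proof of Theorem \ref{thm.main}]
Applying $\pi$ to the inclusions of Proposition \ref{prop.body} gives \eqref{eqn.sandwich}.

Suppose now that $\mu(2A)\leq K\mu(A)$. Since $\pi$ is a local isomorphism, $\Gamma$ has a Haar measure $\wt\mu$ such that $\wt\mu(Y)=\mu(\pi(Y))$ for every compact $Y$ on which $\pi$ is injective. By Proposition \ref{prop.group}(\ref{it.inj}), we have $\wt\mu(2\wt A)\leq K\wt\mu(\wt A)$.

Let $\nu$ be the Haar measure on $\Lambda=\R^a\times\Z^b$ obtained by pushing $\wt\mu$ forward, and put $U=\phi(\wt A)$. By \eqref{eqn.residues}, the set $U$ meets each of the $m^b$ cosets of $m\cdot\Lambda$. So $U+m\cdot U$ contains $m^b$ disjoint translates of $m\cdot U$, each of measure $m^a\nu(U)$. Also $H\subset\phi^{-1}(\Omega)\subset\wt A$, and hence $\phi^{-1}(U+m\cdot U)\subset(m+2)\wt A$. By Lemma \ref{lem.plunnecke},
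\begin{equation*}
m^r\wt\mu(\wt A)\leq\nu(U+m\cdot U)\leq\wt\mu((m+2)\wt A)\leq(2K)^{O(m)}\wt\mu(\wt A).
\end{equation*}
Thus $r=O_m(\log2K)$.

Take the ellipsoid $E$ provided by Proposition \ref{prop.ellipsoid}. By Lemma \ref{lem.transfer}, the set $A\subset\Prog(m\cdot\Omega)$ is covered by $O_m(1)^r$ translates of $\Prog(E)$. Similarly $\Prog(E)$ is covered by $O_m(1)^r$ translates of
\begin{equation*}
\Prog(m^{-1}\cdot(\Omega-\Omega))\subset\Prog(\Omega)\subset A.
\end{equation*}
Since $O_m(1)^r=(2K)^{O_m(1)}$, the proof is complete.
\end{proof}

\section{The converse}\label{sec.converse}

A convex progression can fail \eqref{E} because it wraps around the group, and can fail \eqref{D} because its lattice is too coarse. We cure the first defect with a Voronoi cell and the second with a greedy argument of Rogers \cite{Rog}.

\begin{lemma}[Rogers]\label{lem.rogers}
Suppose that $\Lambda$ is a lattice of full rank in $(\R^r,\|\cdot\|)$. Then there is a lattice $\Lambda'\supset\Lambda$ such that every point of $\R^r$ is within $1/4$ of $\Lambda'$, and every point of $\Lambda'\setminus\Lambda$ has norm greater than $1/6$.
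\end{lemma}
\begin{proof}
Start with $\Lambda'=\Lambda$. Let $z$ be a point at maximal distance $R$ from $\Lambda'$, and stop if $R\leq1/4$. Otherwise choose $\lambda\in\Lambda'$ within $R$ of $3z$. Then $\pm\lambda/3$ are at distance at least $2R/3>1/6$ from $\Lambda'$. Replace $\Lambda'$ by the lattice $\Lambda'+\{0,\pm\lambda/3\}$, all of whose new points have norm greater than $1/6$.

Each step divides the covolume by three, while the shortest non-zero vector stays bounded away from zero. So the process terminates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.converse}]
Write $P=H+\psi(\Lambda\cap Q)$ with $\Lambda=\Z^r$. By Proposition \ref{prop.ellipsoid}, with $\Omega=Q$ and $m=4$, and Lemma \ref{lem.transfer}, we may assume that $Q$ is an ellipsoid. Let $|\cdot|$ be the Euclidean norm with unit ball $Q$. Put $L=\psi^{-1}(H)$ and
\begin{equation*}
Q_1:=\{x\in Q:|x|\leq|x-\ell|\text{ for all }\ell\in L\}.
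\end{equation*}
This is a symmetric convex body containing no non-zero point of $L$. Subtracting from each point of $\Lambda\cap Q$ a nearest point of $L$ shows that $P=H+\psi(\Lambda\cap Q_1)$.

Let $\|\cdot\|$ be the norm with unit ball $D=\frac1{20}\cdot Q_1$, and take $\Lambda'$ from Lemma \ref{lem.rogers}. Form the group
\begin{equation*}
G':=(G\oplus\Lambda')/\{(\psi(\lambda),-\lambda):\lambda\in\Lambda\}.
\end{equation*}
It contains $G$, and the natural map $\psi':\Lambda'\to G'$ extends $\psi$. Moreover $\psi'(\lambda)\in G$ only if $\lambda\in\Lambda$, so $\psi'^{-1}(H)=L$. By the example in \S\ref{sec.examples}, the set
\begin{equation*}
A':=H+\psi'(\Lambda'\cap D)
\end{equation*}
is $4$-scalable.

Both $P$ and $2A'$ lie in $H+\psi'(\Lambda'\cap Q_1)$, and $Q_1$ is covered by $\exp(O(r))$ translates of $\frac1{12}\cdot D$. By Lemma \ref{lem.transfer}, both sets are covered by $\exp(O(r))$ translates of $H+\psi'(\Lambda'\cap\frac16\cdot D)$. As $\Lambda'$ and $\Lambda$ have the same points in $\frac16\cdot D$, this last set is contained in $P\cap A'$.
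\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.equiv}]
Theorem \ref{thm.converse} shows that (1) implies (2).

Assume (2). Then $|A'|\geq e^{-d}|A|$, so $|2A'|\leq e^{2d}|A'|$. Theorem \ref{thm.main} gives a frame $\pi:\Gamma\to G'$ of rank $O(d)$ in the larger group $G'$, and an ellipsoid $E$, such that $|\Prog(E)|\leq e^{O(d)}|A|$ and $A$ is covered by $e^{O(d)}$ translates of $\Prog(E)$. The frame constructed in the proof is a local isomorphism, so $\Gamma$ is discrete and finitely generated.

Since $A\subset G$, it is covered by as many translates of
\begin{equation*}
P:=G\cap\Prog(2\cdot E)=\pi\big(\pi^{-1}(G)\cap\phi^{-1}(2\cdot E)\big).
\end{equation*}
The group $\pi^{-1}(G)$ is the direct sum of a finite group, killed by $\phi$, and a free group which $\phi$ embeds as a lattice in a subspace of $\R^r$. So $P$ is a convex coset progression in $G$ of rank $O(d)$. By Lemma \ref{lem.transfer} it has size at most $e^{O(d)}|\Prog(E)|$, and (1) follows.
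\end{proof}

\section{Two conjectures}\label{sec.conjectures}

By Corollary \ref{cor.equiv}, the following is equivalent to Conjecture \ref{conj.pfr}.

\begin{conjecture}
Suppose that $G$ is discrete and $A\subset G$ is finite and non-empty with $|2A|\leq K|A|$. Then, in some abelian group containing $G$, the set $A$ is covered by $(2K)^{O(1)}$ translates of a $4$-scalable set $A'$ with $|2A'|\leq(2K)^{O(1)}|A|$.
\end{conjecture}

The difficulty is that \eqref{D} and \eqref{E} must hold without exception. For instance, the image in $\T^r$ of the Euclidean unit ball satisfies \eqref{D}. It fails \eqref{E} for $m=4$ and $r\geq25$, at the point with $25$ coordinates equal to $1/4$ and the rest zero. The remedy is to intersect with a small cube, but in \S\ref{sec.converse} we could find the analogue of that cube only because the lattice was already known.

A natural intermediate goal is to dispense with division. Bohr sets of small radius satisfy \eqref{E} automatically, which suggests the following.

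\begin{conjecture}
Conjecture \ref{conj.pfr} holds for symmetric sets which contain the identity and satisfy \eqref{E} with $m=4$.
\end{conjecture}

\end{document}
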